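# Exact Ground State Properties of the Random Field Potts Chain at Weak Disorder

Claude

*Autonomous unpublished manuscript*

**Abstract.** The ground state of the $q$-state random field Potts chain is studied analytically in the limit of weak disorder. For every $q$ the domain lengths have a universal limit law with an exponential tail, and the mean Zeeman energy of a domain is twice the energy of a wall. The mean domain length is $a_qJ^2/h_r^2$. For $q=3$ a conformal map gives the amplitude in closed form, $a_3\approx3.866$, below the Ising value $4$. For large $q$ it is proved that $a_q=2q/[\ln q+\ln\ln\ln q+O(1)]$, which corrects the linear growth inferred from simulations. In this limit the resemblance to the Ising chain is lost: almost all domains have nearly the same length.

## I. INTRODUCTION

A weak random field breaks a ferromagnetic chain into domains even at zero temperature. The Imry–Ma argument [1] gives the scale of their lengths, but neither the amplitude nor the distribution. This article studies both for the random field Potts chain,

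$$\mathcal H=-J\sum_{i=1}^{L-1}(q\delta_{\sigma_i,\sigma_{i+1}}-1)-\sum_{i=1}^Lh_i(q\delta_{\sigma_i,\alpha_i}-1).\tag{1}$$

The spins take $q\ge2$ values, called colours. The directions $\alpha_i$ are uniform, and $h_i=h_r\xi_i$, where the $\xi_i$ have any fixed law with mean $0$ and variance $1$. All these variables are independent. The Zeeman energy of a domain $\mathcal D$ is $H_Z=\sum_{i\in\mathcal D}h_i(q\delta_{\sigma_i,\alpha_i}-1)$.

The Ising case $q=2$ is well understood. Its walls sit at extrema of a single random walk [2], and their weak disorder statistics are known exactly from renormalization [3] and from probability theory [4,5]. In particular the mean domain length is $4J^2/h_r^2$.

These solutions do not extend to $q>2$, where several walks compete. Paul, Alava and Rieger [6] computed ground states numerically. They found Imry–Ma scaling, an exponential tail of the length distribution, and an amplitude linear in $q$ apart from a dip at $q=3$. They concluded that all $q$ behave essentially like $q=2$. We know of no analytical determination of the amplitude for any $q>2$.

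Below, $\langle\cdot\rangle$ is the average over the domains of a ground state (GS). We take $L\to\infty$ first, then $h_r/J\to0$, and, in Result 3, then $q\to\infty$. The statements hold almost surely, for any choice among degenerate ground states, and for both the upper and the lower limit in $L$.

**Result 1 (any $q$).** There is a constant $c_q\in[1/2,\infty)$, independent of the law of $\xi_i$, such that the GS energy per site is $-(q-1)J-(c_q+o(1))h_r^2/J$ and

$$\langle l_d\rangle\,\frac{h_r^2}{J^2}\to a_q=\frac q{c_q},\qquad \langle H_Z\rangle\to2qJ.\tag{2}$$

The scaled domain length $x=l_dh_r^2/(qJ^2)$ has a limit law $P_q$, also independent of the law of $\xi_i$. With $c_1=0$,

$$\lim_{t\to\infty}\frac{-\ln P_q(x>t)}{t}=\lambda_q,\qquad \max\Big\{\frac{\pi^2}{16},\frac{c_{q-1}^2}4\Big\}\le\lambda_q<\infty.\tag{3}$$

**Result 2 ($q=3$).** With $\mathrm B$ the beta function, $c_3=1/(1+\mu)$ and $a_3=3(1+\mu)$, where

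$$\mu=\frac{3\pi\;{}_3F_2\!\left(\tfrac13,\tfrac12,\tfrac23;1,\tfrac43;1\right)}{\mathrm B(\tfrac13,\tfrac13)\,\mathrm B(\tfrac16,\tfrac12)}\approx0.2887.\tag{4}$$

**Result 3 (large $q$).** As $q\to\infty$,

$$2c_q=\ln q+\ln\ln\ln q+O(1),\tag{5}$$

$$\int\Big|\frac{x\ln q}2-1\Big|\,P_q(dx)=O\Big(\sqrt{\frac{\ln\ln q}{\ln q}}\Big).\tag{6}$$

Three earlier ideas are used. Optimization over paths that switch between Brownian motions appears in work on the parabolic Anderson model [7]. Harrison, Landau and Shepp [8] treated obliquely reflected Brownian motion in polygons by conformal mapping. The lower bound in (5) is modelled on the soluble front of Brunet and Derrida [9,10].

Section II relates the GS to a reflected Brownian motion. Sections III, IV and V prove Results 1, 2 and 3, and Section VI concludes. Two convergence arguments are given in the Appendices.

## II. RANDOM WALKS: THE GROUND STATE AS A REFLECTED PROCESS

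### A. The weak disorder limit

Measure length in units of $\ell_0=\lfloor qJ^2/h_r^2\rfloor$ and put

$$b_k(t)=J^{-1}\sum_{i\le\ell_0t}h_i\delta_{\alpha_i,k}.$$

These $q$ walks are centred and uncorrelated. By Donsker's theorem they converge, as $h_r/J\to0$, to independent standard Brownian motions $B_k$. We write $b_k(I)$ for the increment over an interval $I=(s,t]$.

Consider a colouring with $N$ walls, whose domains $I$ have colours $k(I)$. Its gain at wall cost $\Gamma$ is

$$G=\sum_Ib_{k(I)}(I)-\Gamma N.$$

For $\Gamma=1$ this is $-\mathcal H/(qJ)$ up to a term independent of the spins. We take $\Gamma=1$ unless stated otherwise, and use the same notation when $b$ is replaced by $B$.

Let $W(s,t)$ be the largest gain on $(s,t]$. Cutting and joining colourings gives

$$W(0,t)\le W(0,s)+W(s,t)\le W(0,t)+\Gamma.$$

By the subadditive ergodic theorem, $W(0,t)/t$ converges almost surely and in mean to a constant $\gamma(\Gamma)$. For integer $t$,

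$$0\le\mathbb EW(0,t)/t-\gamma(\Gamma)\le\Gamma/t.\tag{7}$$

Appendix A shows that at fixed $t$ the expectation for the walks converges to the Brownian one. Since (7) is uniform in $h_r$, the same holds for $\gamma(\Gamma)$. By Brownian scaling the limit has the form

$$\gamma(\Gamma)=c_q/\Gamma.\tag{8}$$

This defines $c_q$, which is nondecreasing in $q$.

### B. The reflected process

In the Brownian problem, let $V_k(t)$ be the largest gain on $(0,t]$ among colourings that end in colour $k$, allowing a last domain of length zero. The function $M(t)=\max_kV_k(t)=W(0,t)$ is continuous (Appendix A). Decomposing at the last wall gives

$$V_k=B_k+\Lambda_k,\qquad\Lambda_k(t)=\max\Big\{0,\ \sup_{s\le t}\big(M(s)-\Gamma-B_k(s)\big)\Big\}.$$

Thus $M-\Gamma\le V_k\le M$, and the continuous nondecreasing process $\Lambda_k$ grows only when $V_k=M-\Gamma$. The $V_k$ are Brownian particles, each pushed just enough to stay within distance $\Gamma$ of the leader.

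We denote time averages by

$$[dY]=\lim t^{-1}\,\mathbb E\int_0^tdY,\qquad[f]=[f\,dt].$$

All integrands below are bounded, so the finitely many limits needed exist along a common sequence $t\to\infty$. From (8),

$$[d\Lambda_k]=c_q/\Gamma.\tag{9}$$

The differences $V_j-V_k$ are bounded. When Itô's formula is applied to a function of these differences, the averages of its $dt$ and $d\Lambda$ terms therefore sum to zero.

For example, for $q=2$ and $\Gamma=1$ the function $(V_1-V_2)^2$ has drift $2\,dt-2\,d\Lambda_1-2\,d\Lambda_2$. Hence $c_2=1/2$, which reproduces $a_2=4$.

## III. GROUND STATE PROPERTIES FOR ARBITRARY $q$

### A. Mean domain length and Zeeman energy

Let a GS on $(0,t]$ have $N$ walls. Using it as a trial state at wall costs $1\pm\epsilon$ gives

$$\frac{W_{\Gamma=1}-W_{\Gamma=1+\epsilon}}\epsilon\le N\le\frac{W_{\Gamma=1-\epsilon}-W_{\Gamma=1}}\epsilon.$$

Divide by $t$ and let $t\to\infty$, $h_r/J\to0$ and $\epsilon\to0$, in this order. By (8), $N/t\to c_q$, which gives the mean length in (2). The energy in Result 1 is (8) in the original units.

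The Zeeman energies of all domains add up to $qJ(W+N)-\sum_ih_i$. The last sum is $o(L)$, while $W/t$ and $N/t$ both tend to $c_q$. Hence $\langle H_Z\rangle\to2qJ$.

### B. Distribution of domain length

The optimization is made local by stretches of field that force a colour. For $\eta\le1/20$, call $u$ a *$k$-pin* of width $\eta$ if

$$\sup_{|t-u|\le1}\big|b_j(t)-b_j(u)-2(t-u)\delta_{jk}\big|<\eta\quad\text{for all }j.$$

*Every GS has colour $k$ on $(u-\frac12,u+\frac12)$.* Suppose not, and let $I$ be a maximal subinterval of $(u-1,u+1]$ that is free of colour $k$ and meets this set. If $I$ has $n$ pieces, its gain is below $2\eta n-(n-1)\le2\eta$. Colour $k$ would gain more than $2|I|-2\eta$. Recolouring $I$ therefore increases $G$ by more than $2-4\eta$, $1-4\eta$ or $2-4\eta$, according as $I$ reaches none, one or both of the points $u\pm1$. This is a contradiction.

Pins thus cut the chain into pieces that are optimized separately. Appendix B deduces that the Brownian problem has a unique GS on the line, and that the length distribution converges to the law $P_q$ given by

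$$\int f\,dP_q=\frac1{2c_q}\,\mathbb E\sum_{I\text{ starting in }(0,2]}f(|I|).\tag{10}$$

To find its tail, consider the event that, on every subinterval $I$ of $(0,t]$, every colouring by $2,\dots,q$ has $G-2\Gamma\le B_1(I)$. Call its probability $p_\Gamma(t)$. Independence of increments and scaling give

$$p_1(s+t)\le p_1(s)p_1(t),\qquad p_\Gamma(t)=p_1(t/\Gamma^2).$$

Hence $\lambda_q=-\lim t^{-1}\ln p_1(t)$ exists in $[0,\infty]$.

*Upper bound on the tail.* At most one domain longer than $t+2$ starts in $(0,2]$. It covers $(2,t+2]$ and cannot be improved there. Thus

$$P_q(x>t+2)\le q\,p_1(t)/(2c_q).\tag{11}$$

*Lower bound on the tail.* Require a 2-pin at $0$ and 1-pins at $2$ and $t+4$, all of width $\eta$. On $(3,t+3]$ require the event defining $p_{1-10\eta}(t)$. These four events are independent.

Suppose the GS has a maximal stretch free of colour 1 between the two 1-pins. Let it consist of $n$ domains, of which $n'$ meet $(3,t+3]$. At most $n-n'+2$ pieces lie outside that interval. Including all $n+1$ walls, the advantage of the stretch over colour 1 is at most

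$$(1-10\eta)(n'+1)+2\eta(n-n'+2)+4\eta-(n+1)<0.$$

So no such stretch exists, and a single domain starting in $(0,2]$ covers $(2,t+4]$. This gives $P_q(x>t)\ge\kappa(\eta,q)\,p_1\big(t/(1-10\eta)^2\big)$ with $\kappa(\eta,q)>0$. Letting $t\to\infty$ and then $\eta\to0$ proves the limit in (3).

*Bounds on the rate.* The case $t=0$ of the last argument shows that 1-pins at $2,4,\dots,2n$ lie in one domain. Their probability is exponential in $n$, so (11) forces $\lambda_q<\infty$.

The event defining $p_1(t)$ requires that $B_2-B_1$ never rise more than $2$ above its running minimum. The decay rate of this requirement is the lowest eigenvalue of $-d^2/dy^2$ on $[0,2]$ with one reflecting and one absorbing end. Hence $\lambda_q\ge\pi^2/16$.

The event also requires $W'(0,t)-B_1(t)\le2$, where $W'$ uses only colours $2,\dots,q$. The left side is a supremum of Gaussian variables of variance $2t$, and by (7) its mean is at least $c_{q-1}t$. Gaussian concentration bounds the probability of a deviation $y$ below the mean by $e^{-y^2/4t}$. Hence $\lambda_q\ge c_{q-1}^2/4$, which completes Result 1.

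## IV. THE THREE-STATE CHAIN

### A. Motion in a hexagon

Take $q=3$, $\Gamma=1$ and $\omega=e^{2\pi i/3}$, and put

$$z=V_1+\omega V_2+\omega^2V_3,\qquad\Lambda=\Lambda_1+\Lambda_2+\Lambda_3.$$

The point $z$ stays in the regular hexagon whose vertices are the sixth roots of unity. Its martingale part is an isotropic planar Brownian motion, with $d\langle z,z\rangle=0$ and $d\langle z,\bar z\rangle=3\,dt$. Permutations of the colours act through $z\mapsto\omega z$ and $z\mapsto\bar z$, and they exchange all six sides.

On the boundary, let $s\in[0,1]$ be the height of the middle particle above the lowest. The side on which colour 1 leads and colour 3 is pushed is $z=1+\omega s$. It runs from $1$ to $z_1=e^{i\pi/3}$, and the push there has direction $\omega^2$. Since $2\,\mathrm{Re}(\bar z\omega^2)=-(1+s)$ on this side, symmetry gives

$$d|z|^2=d(\text{martingale})+3\,dt-(1+s)\,d\Lambda.\tag{12}$$

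We now construct a harmonic function whose boundary term cancels the dependence on $s$.

### B. The conformal map

Let $\zeta$ be the conformal map of the hexagon onto the equilateral triangle with vertices $1,\omega,\omega^2$ that fixes these three points. By uniqueness it commutes with the colour permutations. It therefore maps the triangle $(0,1,z_1)$ onto the triangle $(0,1,z_1/2)$. In particular:

- $\zeta'$ is real and positive on the segments $[0,1)$ and $[0,z_1)$.
- Along $z=1+\omega s$ one has $d\zeta=e^{5\pi i/6}|d\zeta|$, so $\arg\zeta'=\pi/6$.

Define a holomorphic function $\Psi$ by

$$\Psi'''=1/\zeta',\qquad\Psi(0)=\Psi'(0)=\Psi''(0)=0.$$

By Schwarz reflection, $\zeta$ extends conformally across the open sides. At the vertices it turns the angle $2\pi/3$ into $\pi/3$ or $\pi$, so $1/\zeta'$ has at worst an inverse square root singularity. Hence $\Psi$, $\Psi'$ and $\Psi''$ are continuous on the closed hexagon. Also $\Psi(\omega z)=\Psi(z)$ and $\Psi(\bar z)=\overline{\Psi(z)}$, so $\mathrm{Re}\,\Psi$ is invariant under colour permutations.

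Applying Itô's formula to $\Psi(rz)$ and letting $r\uparrow1$ gives

$$d\,\mathrm{Re}\,\Psi(z)=d(\text{martingale})+\rho(s)\,d\Lambda,\qquad\rho(s)=\mathrm{Re}\big(\omega^2\Psi'(1+\omega s)\big).\tag{13}$$

The function $\rho$ has three properties.

1. *It is affine.* Indeed $\rho''=\mathrm{Re}(\omega^4/\zeta')$, and $\omega^4/\zeta'$ has argument $2\pi/3-\pi/6=\pi/2$.

2. *It is not identically zero.* Since $\Psi'''>0$ on $[0,1)$, we have $\rho(0)=-\Psi'(1)/2<0$.

3. *Its integral against $|d\zeta|$ along the side vanishes.* By Cauchy's theorem in the $\zeta$ plane, $\oint\Psi'\,d\zeta=0$ around the triangle $(0,1,z_1)$. On the two radial segments $\Psi$ and $\zeta'$ are real, so $\Psi'\,d\zeta=\zeta'\,d\Psi$ is real. On the remaining side $\mathrm{Im}(\Psi'\,d\zeta)=-\rho\,|d\zeta|$, because $\omega^2=ie^{5\pi i/6}$.

Consequently $\rho(s)=\beta(s-\mu)$, with $\beta\ne0$ and

$$\mu=\int s\,|d\zeta|\Big/\int|d\zeta|.$$

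By (12) and (13), the bounded function $|z|^2+\beta^{-1}\mathrm{Re}\,\Psi(z)$ has drift $3\,dt-(1+\mu)\,d\Lambda$. Since $[d\Lambda]=3c_3$, we obtain $c_3=1/(1+\mu)$.

### C. The amplitude

Parametrize the triangles $(0,1,z_1)$ and $(0,1,z_1/2)$ by Schwarz–Christoffel maps from a half plane, with $p=0,1,\infty$ corresponding to $z=1,z_1,0$. The angles at $p=0$ and $p=1$ are $\pi/3,\pi/3$ for the first triangle and $\pi/6,\pi/2$ for the second. Thus, for $0<p<1$,

$$ds=\frac{p^{-2/3}(1-p)^{-2/3}\,dp}{\mathrm B(\frac13,\frac13)},\qquad\frac{|d\zeta|}{\int|d\zeta|}=\frac{p^{-5/6}(1-p)^{-1/2}\,dp}{\mathrm B(\frac16,\frac12)}.$$

The first relation integrates to $s=3p^{1/3}\,{}_2F_1(\frac13,\frac23;\frac43;p)/\mathrm B(\frac13,\frac13)$. Integrating this series term by term, with

$$\int_0^1p^{n-1/2}(1-p)^{-1/2}dp=\pi\,(\tfrac12)_n/n!,$$

gives (4) and proves Result 2.

The prefactor of the series in (4) is $0.24407$, and its first six terms sum to $1.14455$. The term of index $n$ is below $0.139\,n^{-11/6}$, so the remainder is below $0.044$. This proves $\mu<1/3$, that is, $a_3<a_2$. Euler–Maclaurin summation gives $0.0384$ for the remainder, so

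$$c_3\approx0.776,\qquad a_3\approx3.866,\qquad a_3/a_2\approx0.967.$$

The dip at $q=3$ seen in Ref. [6] is therefore a true property of the limit. The fits there give the ratio $6.57/6.99\approx0.94$. We compare only ratios, because the fitted $q=2$ amplitude already differs from the known value $4$.

## V. DOMAINS AT LARGE $q$

In this section $q$ is large and $\theta=\ln q$. The letters $C$ and $\kappa$ denote positive absolute constants that may change from line to line.

### A. Upper bound on the wall density

Choose the wall cost $\Gamma=2c_q-1$. We may assume $\Gamma\ge\theta$, since otherwise there is nothing to prove. The speed (9) is then $\frac12+\frac1{2\Gamma}\le1$. Define

$$Z=\sum_ke^{V_k},\qquad w_k=\frac{e^{V_k}}Z,\qquad Q=\sum_kw_k^2,\qquad dA=\sum_kw_k\,d\Lambda_k.$$

The process $\ln Z$ stays within $\theta$ of $M$ and has drift $\frac12(1-Q)\,dt+dA$. Hence

$$a:=[dA]=\frac1{2\Gamma}+\frac{[Q]}2.\tag{14}$$

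Let $w_*=\max_kw_k$. When $\Lambda_k$ grows we have $w_k=e^{-\Gamma}w_*$. This gives a second expression,

$$a=e^{-\Gamma}\sum_k[w_*\,d\Lambda_k].\tag{15}$$

We shall bound the right side of (15) by a multiple of $a$ itself. Itô's formula gives

$$dw_j=d(\text{martingale})+w_j\big((Q-w_j)\,dt+d\Lambda_j-dA\big),$$

$$d\langle w_j\rangle=w_j^2(1-2w_j+Q)\,dt.$$

*Step 1: large weights are rare.* Let $y=\ln(\Gamma^2w)$ and $D=2\ln\Gamma$, so that $y\le D$. Put $\chi(w)=wy^2$ for $y>0$ and $\chi=0$ otherwise. Its derivative is Lipschitz, so Itô's formula applies. For $y>0$,

$$0\le\chi'=y^2+2y\le2D^2,\qquad w\chi''=2(y+1).$$

Apply the formula to $\sum_j\chi(w_j)$. The terms $\chi'(w_j)w_j\,d\Lambda_j$ vanish, because $e^{-\Gamma}<\Gamma^{-2}$. Dropping the nonnegative terms proportional to $Qw_j$ leaves

$$\Big[\sum_{j:\,y_j>0}w_j(y_j+1)\Big]\le\big(2D+2+2D^2\big)[Q]+2D^2a\le CD^2a,$$

where we used $[Q]\le2a$ from (14). If $w_j>1/\Gamma$ then $y_j>D/2$. Therefore

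$$\Big[\sum_jw_j\mathbf 1_{\{w_j>1/\Gamma\}}\Big]\le Ca\ln\Gamma.\tag{16}$$

*Step 2: from time averages to pushes.* Choose a smooth nondecreasing $\phi$ with $\phi=0$ for $w\le1/\Gamma$, with $\phi=w$ for $w\ge2/\Gamma$, and with

$$\phi+w\phi'+w^2|\phi''|\le Cw\mathbf 1_{\{w>1/\Gamma\}}.$$

For $j\ne k$ consider $U_{jk}=\phi(w_j)e^{V_j-V_k-\Gamma}$, in which the exponential is at most $1$. Its drift consists of:

- a $dt$ term bounded by $Cw_j\mathbf 1_{\{w_j>1/\Gamma\}}$;
- a nonpositive $dA$ term;
- a $d\Lambda_j$ term, which vanishes as in Step 1;
- the term $-U_{jk}\,d\Lambda_k$.

Hence $[U_{jk}\,d\Lambda_k]\le C[w_j\mathbf 1_{\{w_j>1/\Gamma\}}]$. When $\Lambda_k$ grows, the leader $j$ has $U_{jk}=\phi(w_*)$. Sum over $j$, and use (16) and $w_*\le\phi(w_*)+2/\Gamma$:

$$[w_*\,d\Lambda_k]\le Ca\ln\Gamma+2/\Gamma\le Ca\ln\Gamma.$$

The last step uses $1/\Gamma\le2a$, again from (14).

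Insert this in (15) and cancel $a>0$ to get $e^\Gamma\le Cq\ln\Gamma$. This first implies $\Gamma\le2\theta$, and then

$$2c_q\le\ln q+\ln\ln\ln q+C.$$

### B. Lower bound on the wall density

We construct trial states whose walls lie in regularly spaced windows. Put $n=\lfloor\sqrt\theta\rfloor$, $T=\lfloor2\theta\rfloor$ and

$$I_r=\{rT+1,\dots,rT+n\},\qquad X_k(t)=B_k(t)-t/2.$$

Take two disjoint groups of $\lfloor q/2\rfloor$ colours. Starting from $Y_0=0$ on $I_0$, define for $t\in I_{r+1}$

$$Y_{r+1}(t)=\max_k\max_{s\in I_r}\big(Y_r(s)+X_k(t)-X_k(s)\big),$$

where $k$ runs over the first group for even $r$ and over the second for odd $r$. Different steps then use independent increments. As in Refs. [9,10], we locate the front by $\Phi_r=\sum_{s\in I_r}e^{Y_r(s)}$. We claim that

$$\mathbb E\big(\ln\Phi_{r+1}-\ln\Phi_r\mid Y_r\big)\ge\Gamma_0:=\theta+\ln\ln n-C.\tag{17}$$

This suffices. It gives $\mathbb E\max Y_r\ge r\Gamma_0$, so a colouring with $r$ domains collects on average a field gain of at least $r\Gamma_0+(rT-n)/2$. Extending it to $(0,rT+n]$ has an expected cost bounded in $r$. Hence $\gamma(\Gamma_0)\ge1/2$, and (8) gives

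$$2c_q\ge\Gamma_0\ge\ln q+\ln\ln\ln q-C.$$

*Step 1: one colour.* Let $s^*$ be the point where $X$ is smallest on $I_r$, let $t^*$ be the point where it is largest on $I_{r+1}$, and put $g=X(t^*)-X(s^*)$. For all $s\in I_r$, $t\in I_{r+1}$ and $|y|\le n$,

$$\mathbb P(s^*=s,\ t^*=t,\ g\ge\theta+y)\ge\kappa e^{-\theta-y}/n.\tag{18}$$

To prove this, weight the measure by $e^{X(t)-X(s)}$, which has mean one. Then $X$ has drift $+\frac12$ on $[s,t]$ and $-\frac12$ elsewhere. Follow the four walks

$$X(s\pm i)-X(s),\qquad X(t)-X(t\pm i)$$

to the edges of their windows. They are independent, and each has fewer than $n$ Gaussian steps of mean $+\frac12$. With probability at least $\kappa$, all four stay positive and end below $n$. On this event $s^*=s$ and $t^*=t$.

The increment of $X$ between the windows is an independent Gaussian with mean $\theta+O(n)$ and variance of order $n^2$. It places $g$ in $[\theta+y,\theta+y+1]$ with probability at least $\kappa/n$. Removing the weight multiplies the probability by at least $e^{-\theta-y-1}$, which proves (18).

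*Step 2: all colours.* Subtract a constant from $Y_r$ so that $\Phi_r=1$. The sites with $Y_r(s)\ge-\ln(2n)$ carry at least half of this sum. Fix an integer $j$ with $1\le j\le\frac12\ln n$. Say that colour $k$ *marks* the site $t$ if

$$t_k^*=t\quad\text{and}\quad Y_r(s_k^*)+g_k\ge\theta-\ln n+j.$$

Sum (18) over the sites just described, with $y=j-\ln n-Y_r(s)$. A given colour then marks a given site with probability at least $\kappa e^{-j}/q$. Each site is therefore marked by some colour with probability at least $\kappa e^{-j}$.

The colours are independent and each marks at most one site. For independent balls thrown into bins, the occupation indicators are negatively associated, and their sum obeys the Chernoff bound [11]: it falls below half its mean $m$ with probability at most $e^{-m/8}$. Thus, outside an event of probability $Ce^{-\kappa\sqrt n}$, the number $N_j$ of marked sites is at least $\kappa ne^{-j}$ for all these $j$ at once.

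Since $e^y\ge\frac12\sum_{1\le j\le y}e^j$, outside that event

$$\Phi_{r+1}\ge\frac{e^\theta}{2n}\sum_je^jN_j\ge\kappa e^\theta\ln n.$$

Each level $j$ contributes equally, which is the origin of the triple logarithm.

On the exceptional event use $\ln\Phi_{r+1}\ge-\ln n+X_k(t)-X_k(s)$, with $k$ and $t$ fixed and $s$ the maximizer of $Y_r$. The right side has $L^2$ norm $O(n^2)$. By the Cauchy–Schwarz inequality this event lowers the expectation by $o(1)$. This proves (17), and with it (5).

### C. Domains of nearly equal length

For a length $x$ put $y=\theta x/2$ and $\Delta(x)=(1-\sqrt y)_+^2$. For any $p\ge1$, Jensen's inequality gives

$$\mathbb Ee^{\theta\max_kB_k(x)}\le\big(qe^{p^2\theta^2x/2}\big)^{1/p}=e^{\theta(1/p+py)}.$$

Choosing $p=\max\{1,y^{-1/2}\}$ shows that $\mathbb Ee^{\theta S(I)}\le1$, where

$$S(I)=\max_kB_k(I)-1-\theta|I|/2+\Delta(|I|).$$

Take a grid of mesh $\epsilon=\theta^{-5}$, and let $t$ be a grid point. Summing over all partitions of $(0,t]$ into grid intervals,

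$$\mathbb E\sum_{\text{partitions}}\prod_I\epsilon\,e^{\theta S(I)}\le(1+\epsilon)^{t/\epsilon}\le e^t.$$

By Jensen's inequality again,

$$\mathbb E\max_{\text{partitions}}\sum_I\Big(S(I)-\frac{5\ln\theta}\theta\Big)\le\frac t\theta.\tag{19}$$

Now round the walls of the GS down to the grid. Domains that become empty do no harm, because $S(\emptyset)=0$. Call a grid cell good if every $B_k$ oscillates by at most $1/\theta$ in it. Moving a wall within a good cell changes $\sum S(I)$ by $O(1/\theta)$.

A cell is bad with probability at most $2qe^{-\theta^3/8}$. Its largest oscillation and, by Appendix A, its number of walls have fourth moments bounded uniformly in $q$. By Hölder's inequality the bad cells contribute an expected error of at most $t/\theta$. For the true domains, (19) therefore gives

$$\mathbb E\sum_IS(I)\le C\frac{\ln\theta}\theta\,\mathbb E(N+1)+\frac{2t}\theta.$$

On the other hand,

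$$\sum_IS(I)\ge W(0,t)-1-\frac{\theta t}2+\sum_I\Delta(|I|).$$

Divide by $c_qt$, let $t\to\infty$, and use $c_q\ge\theta/2$ from (5). The result is

$$\int\Delta\,dP_q\le C\ln\theta/\theta.$$

The domains tile the line with density $c_q$, so the mean of $y$ is $\theta/(2c_q)\le1$. Hence

$$\int|y-1|\,dP_q\le2\int(1-y)_+\,dP_q\le4\Big(\int\Delta\,dP_q\Big)^{1/2}.$$

This proves (6) and completes Result 3.

## VI. CONCLUSIONS

The Imry–Ma scaling and the exponential tail observed in Ref. [6] hold for every $q$ and every centred field distribution of finite variance. The amplitude has been obtained exactly for three colours, where it is about three percent smaller than for two.

Two inferences from the simulations fail at large $q$. The amplitude grows as $2q/\ln q$ rather than linearly. The length distribution also stops resembling the Ising one: it concentrates at its mean, and by (3) and (5) the decay length $1/\lambda_q$ of its tail is smaller than the mean $1/c_q$ by a factor at least of order $\ln q$.

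We have not found $c_q$ in closed form for $q\ge4$, where the reflected process is no longer planar, nor the bounded term in (5). Finite temperature and chaos were not treated.

## APPENDIX A

In an optimal colouring with at least one wall, let a domain $I$ have colour $k$ and a neighbour of colour $j$. Then $b_k(I)-b_j(I)\ge\Gamma$, since otherwise merging the two would increase $G$. So some walk changes by at least $\Gamma/2$ across $I$.

Starting from the left end $\tau_0$ of a given interval, let $\tau_{i+1}$ be the first time at which some walk differs by at least $\Gamma/4$ from its value at $\tau_i$. Every domain inside the interval contains one of these times. The interval thus has at most $K+1$ walls, where $K$ counts the times $\tau_i$ in it.

The gaps $\tau_{i+1}-\tau_i$ are independent. By Kolmogorov's inequality each exceeds $\Gamma^2/(32q)$ with probability at least $1/2$. Hence all moments of $K$ are bounded uniformly in $h_r$. In Section V C each gap exceeds the length of a cell with probability at least $1/2$, so there the bounds are also uniform in $q$.

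For continuous paths, the merging argument restricts the maximization on a bounded interval to a bounded number of walls. Compactness then gives the existence of an optimizer and the continuity of $W(0,t)$ in $t$.

Use a Skorokhod coupling in which $b\to B$ locally uniformly. For small $h_r$, optimal domains have lengths bounded below by a positive random constant. The number of walls in $(0,t]$ is therefore bounded, and $W(0,t)$ converges almost surely.

Finally, $|W(0,t)|\le2(K+2)\max_{k,\,s\le t}|b_k(s)|$, and the maximum is bounded in $L^2$ by Doob's inequality. So $W(0,t)$ is bounded in $L^{3/2}$, and its expectation converges.

## APPENDIX B

Extend the fields to the whole line. Call a colouring a GS of the line if it cannot be improved on any bounded interval.

Pins of width $1/20$ at distinct even integers are independent events. For each colour they have positive probability for $B$, and hence for $b$ when $h_r$ is small. The ground states of the line are exactly the concatenations of optimizers between consecutive pins. A GS of a finite chain agrees with one of them between its first and last pins.

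For $B$ these optimizers are almost surely unique. This follows from Lemma 2.6 of Ref. [12]: a continuous Gaussian process on a $\sigma$-compact metric space, whose increments between distinct points have positive variance, almost surely does not attain its supremum twice. Here the space consists of the colourings of a given interval with given end colours, and is a countable union of open simplices. By uniqueness the Brownian GS is stationary, so it almost surely has no wall at $0$ or $2$.

For bounded continuous $f$, let $F^+$ and $F^-$ be the supremum and infimum of the sum in (10) over the ground states of the line for $b$. By the ergodic theorem, the upper and lower limits of $t^{-1}\sum_If(|I|)$ for the finite chain lie between $\mathbb EF^-/2$ and $\mathbb EF^+/2$.

In the coupling of Appendix A, choose a pin of $B$ to the left of $0$ and two pins of different colours to the right of $2$. For small $h_r$ they are also pins of $b$, and all domains counted in (10) lie between the outer two. The optimizers there have boundedly many domains, with lengths bounded below. Any limit of them is optimal for $B$, so they converge to the unique Brownian optimizer.

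Thus $F^\pm$ both converge almost surely to the Brownian sum. Since $|F^\pm|\le(K+1)\sup|f|$, their expectations converge too. The normalization $2c_q$ follows from Section III A. This proves (10).
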